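\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{titlesec}
\titlelabel{\thetitle.\quad}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\db}{\bar\partial}

\title{\textbf{Complete, extremal horizons in the presence of a cosmological constant}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The near-horizon geometry equation with a cosmological constant $\Lambda$ and a Maxwell field is solved on complete surfaces. Neither compactness, nor symmetry, nor any asymptotic behaviour is assumed, and finitely many cone points of angle less than $2\pi$ are allowed. For $\Lambda\geq0$ every solution is shown to be axisymmetric, unless its rotation one-form vanishes. The same is shown for $\Lambda<0$ when the area is finite. The smooth noncompact solutions are listed. The condition on the area cannot be dropped: for every $\Lambda<0$ complete vacuum solutions without any Killing vector are constructed.
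\end{abstract}

\section{Introduction}

On a section of an extremal horizon, Einstein's equations reduce to the near-horizon geometry (NHG) equation for a metric and a one-form. In four spacetime dimensions its solutions on compact sections are known. The axisymmetric ones on the sphere belong to the extremal Kerr--Newman--(anti-)de Sitter family \cite{H,LP,KL1,KL2}. For the vacuum with a cosmological constant, Buk and Lewandowski \cite{BL} worked out the regularity at the poles and the one-to-one correspondence with Kerr--(anti-)de Sitter. Vacuum solutions of higher genus are trivial \cite{DKLS}. Dunajski and Lucietti \cite{DL} then removed the symmetry assumption by means of a divergence identity. Their intrinsic rigidity theorem was refined in \cite{CDKL,KaL}, extended to the Maxwell field by Colling, Katona and Lucietti \cite{CKL} and to more general matter by Colling \cite{C}, and explained geometrically in \cite{KS}.

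These rigidity theorems concern smooth, compact sections. There are, however, black holes in anti-de Sitter spacetime whose horizons are noncompact and have finite area \cite{GHKTV,Kl,HKMM,CT}. The Melvin and swirling universes \cite{M,AMV} contain extremal horizons with complete sections of infinite area, and horizons of the NUT type lead to sections with cone points \cite{NUT}. To our knowledge, rotating solutions of these kinds have been classified only under a symmetry assumption.

In this paper we replace compactness by completeness. Theorem \ref{thm:main} states that a complete solution with a nonzero rotation one-form is axisymmetric, provided that $\Lambda\geq0$ or that the area is finite. Cone points of angle less than $2\pi$ are allowed. Nothing is assumed about the topology, or about the curvature and the fields at infinity. The smooth noncompact solutions are explicit: a family of planes for $\Lambda=0$, planes and cylinders with cusps for $\Lambda<0$, and none for $\Lambda>0$. Theorem \ref{thm:counter} shows that in the remaining case, $\Lambda<0$ and infinite area, intrinsic rigidity is false.

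We use the divergence identity of \cite{DL,CKL}. The difficulty is its boundary term, which involves an auxiliary function that is unbounded in general. The new step is to show that completeness alone forces every end to be conformally a half-cylinder on which this term decays exponentially.

\section{Extremal horizon with a complete section}

Consider an oriented two-dimensional section $\Delta$ of an extremal isolated or Killing horizon. It carries a metric $q$, with Gaussian curvature $K$ and area form $\eta$, a rotation one-form $\omega$, and a complex function $\Phi$ that combines the electric and magnetic fields. The Einstein--Maxwell equations imply \cite{LP}
\begin{align}
\nabla_{(A}\omega_{B)}+\omega_A\omega_B&=\tfrac12\left(K-\Lambda-|\Phi|^2\right)q_{AB},\label{eq:NHG}\\
\db\Phi+2\omega_{\bar z}\Phi&=0.\label{eq:Max}
\end{align}
Here $z$ is any holomorphic coordinate, $\partial=\partial_z$ and $\db=\partial_{\bar z}$. The normalization is that of \cite{CKL}, whose vector field is $-2\omega^A$. The vacuum equation of \cite{BL} is the case $\Phi=0$. We write $\nabla^2=\nabla^A\nabla_A$. The trace of (\ref{eq:NHG}) is
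\begin{equation}\label{eq:trace}
K=\dv\omega+|\omega|^2+\Lambda+|\Phi|^2 .
\end{equation}

\begin{dfn}
A \emph{complete section} is a connected, oriented surface $\Delta$ without boundary, with a finite (possibly empty) set of cone points and a smooth solution $(q,\omega,\Phi)$ of (\ref{eq:NHG})--(\ref{eq:Max}) on their complement $\Delta_0$, such that:
\begin{enumerate}[i)]
\item each cone point is the origin of a conformal coordinate $\zeta$ in which $q$ lies between two positive multiples of $|\zeta|^{2\alpha-2}|d\zeta|^2$, where $0<\alpha<1$ and $2\pi\alpha$ is the cone angle;
\item $|\omega|$ and $|\Phi|$ are bounded near the cone points;
\item $\Delta$ is a complete metric space.
\end{enumerate}
The section is \emph{admissible} if $\Lambda\geq0$ or if its area is finite.
\end{dfn}

Until the end of Section \ref{sec:int} we consider an admissible section. The trace equation already restricts its topology.

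\begin{lem}\label{lem:top}
$\Delta_0$ is conformal to a closed Riemann surface $\bar\Delta$ with finitely many punctures, and
\begin{equation}\label{eq:finite}
\int_{\Delta}\left(|\omega|^2+|\Phi|^2+|\Lambda|\right)\eta<\infty .
\end{equation}
\end{lem}

\begin{proof}
This is clear if $\Delta$ is compact. Otherwise we use a theorem of B\'erard and Castillon \cite[Theorem 1.1]{BC}. Suppose that on a complete noncompact surface
\[
\int\left(|df|^2+\kappa Kf^2+Vf^2\right)\eta\geq0
\]
for all compactly supported Lipschitz $f$, where $\kappa>\frac14$ and $V$ is locally integrable with integrable positive part. Then the surface is conformally a closed one with finitely many points removed, and $V$ is integrable.

Smooth the data near the cone points, keeping the conformal class. This adds a smooth, compactly supported function $b$ to the right-hand side of (\ref{eq:trace}). Since
\[
\int f^2\left(\dv\omega+|\omega|^2\right)\eta=\int\left(f^2|\omega|^2-2f\,\omega\cdot df\right)\eta\geq\int\left(\tfrac12f^2|\omega|^2-2|df|^2\right)\eta ,
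\]
the hypothesis holds with $\kappa=\frac12$ and $V=-\frac12(\Lambda+|\Phi|^2+\frac12|\omega|^2+b)$. The positive part of $V$ is integrable by admissibility. Hence $V$ is integrable, which gives (\ref{eq:finite}).
\end{proof}

A puncture that is not a cone point will be called an \emph{end}.

\section{Adapted coordinates at the punctures}\label{sec:ends}

In a holomorphic coordinate write
\[
q=e^{2u}|dz|^2,\qquad a=\omega_{\bar z},\qquad \xi=e^{-2u}a=\tfrac12\omega^z .
\]
The subscript $0$ on an operator refers to the flat metric $|dz|^2$, so that $\dv_0\omega=4\re\partial a$. The trace-free part of (\ref{eq:NHG}), the Maxwell equation and the trace become
\begin{gather}
\db\xi+a\xi=0,\qquad \db\Phi+2a\Phi=0,\label{eq:CR}\\
-\nabla_0^2u=\dv_0\omega+\nu,\qquad \nu:=4|a|^2+\left(\Lambda+|\Phi|^2\right)e^{2u}.\label{eq:u}
\end{gather}
Whenever $\db G=a$, the functions
\begin{equation}\label{eq:WZ}
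W=e^{G}\xi,\qquad Z=e^{2G}\Phi
\end{equation}
are holomorphic (compare \cite{DKLS}). Such a $G$ exists locally. Therefore each of $\omega$ and $\Phi$ either vanishes identically or has isolated zeros, and in the latter case the zeros of $\omega^A$ have positive index.

Now fix a puncture and any holomorphic coordinate $\zeta$ centred at it. Put
\[
\zeta=e^{-z},\qquad z=t+i\varphi .
\]
The puncture lies at $t=\infty$, and all estimates below concern large $t$. We denote by $\langle f\rangle$ the mean of $f$ over a circle $t=\text{const}$, by $\|f\|$ its $L^2$ norm there, and by $\dot f$ the derivative $\partial_\varphi f$.

\subsection{Pointwise decay}

\begin{lem}\label{lem:mu}
The function $\mu:=4|a|^2+(|\Lambda|+|\Phi|^2)e^{2u}$ tends to zero uniformly as $t\to\infty$.
\end{lem}

\begin{proof}
Let $\psi$ be one of
\[
\log(2|a|),\qquad u+\log|\Phi|,\qquad u+\tfrac12\log|\Lambda|,
\]
omitting those that are identically $-\infty$. Then $\mu$ is the sum of the functions $e^{2\psi}$. By (\ref{eq:WZ}),
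\[
\nabla_0^2\log|\xi|\geq-\dv_0\omega,\qquad\nabla_0^2\log|\Phi|\geq-2\dv_0\omega
\]
as distributions. With (\ref{eq:u}) and $|\nu|\leq\mu$ this gives
\[
-\nabla_0^2\psi\leq m\dv_0\omega+2\mu,\qquad m\in\{1,3\}.
\]
Let $D_r$ be the flat disc of radius $r$ about a point $p$, and let $\varepsilon=\int_{D_1}\mu\,dt\,d\varphi$. By (\ref{eq:finite}), $\varepsilon\to0$ as $t(p)\to\infty$, so we may assume $\varepsilon\leq\frac19$. Solve
\[
-\nabla_0^2\psi_1=m\dv_0\omega,\qquad-\nabla_0^2\psi_2=2\mu
\]
on $D_1$ with zero boundary values. Then $\psi_3=\psi-\psi_1-\psi_2$ is subharmonic, and so is $e^{\psi_3}$.

We have $\|d\psi_1\|_{L^2(D_1)}\leq3\sqrt\varepsilon\leq1$, so Trudinger's inequality \cite{T} gives $\int_{D_1} e^{8|\psi_1|}\leq C$. The Brezis--Merle inequality \cite[Theorem 1]{BM} bounds $\int_{D_1}\exp(2\pi|\psi_2|/\|\nabla_0^2\psi_2\|_{L^1})$ by an absolute constant, so $\int_{D_1} e^{8|\psi_2|}\leq C$. Thus $e^{|\psi_1|+|\psi_2|}$ is bounded in $L^4(D_1)$. By the mean value inequality,
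\[
\sup_{D_{1/2}}e^{\psi_3}\leq C\int_{D_1}e^{\psi}e^{|\psi_1|+|\psi_2|}\leq C\sqrt\varepsilon .
\]
Hence each $e^\psi$ is bounded in $L^4(D_{1/2})$. In other words, on $D_{1/2}$ the form $\omega$ is bounded in $L^4$ and $\mu$ is bounded in $L^2$.

Repeat the decomposition on $D_{1/2}$. The Green function lies in $L^2$ and its gradient in $L^{4/3}$, so the new $\psi_1$ and $\psi_2$ are uniformly bounded. The mean value inequality now gives $e^{\psi(p)}\leq C\sqrt\varepsilon$.
\end{proof}

\subsection{Growth of the data}

Call a smooth function \emph{tame} if it and each of its partial derivatives in $(t,\varphi)$ are $O(e^{\varepsilon t})$ for every $\varepsilon>0$. Tame functions form a ring $\T$, closed under differentiation.

\begin{lem}\label{lem:growth}
There are a solution $G$ of $\db G=a$ on the half-cylinder and a number $\beta>-1$ such that:
\begin{enumerate}[i)]
\item $G=o(t)$ and $u=\beta t+o(t)$, and $\beta>0$ is possible only if $\Lambda=0$;
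\item $W$ and $Z$ extend holomorphically to $\zeta=0$;
\item all derivatives of positive order of $u$ and $G$ are bounded, while $a$ and $\Phi e^u$ tend to zero with all their derivatives.
\end{enumerate}
In particular $e^{\pm G}$, $e^{\pm(u-\beta t)}$, $\xi$ and $\Phi$ are tame.
\end{lem}

\begin{proof}
Extend $a$ and $\nu$ by zero from a half-cylinder $t\geq t_0$ to the whole cylinder. The kernels
\[
E_1=\frac1{2\pi}\left(\coth\frac z2-\operatorname{sgn}t\right),\qquad
E_2=\frac1{4\pi}\sum_{n\neq0}\frac{e^{-|nt|+in\varphi}}{|n|}
\]
are integrable. For bounded $f$ they satisfy $\db(E_1*f)=-\nabla_0^2(E_2*f)=f-\langle f\rangle$. Set
\[
G=2\int_{t_0}^t\langle a\rangle+E_1*a,\qquad v=\int_{t_0}^t\left(\int_{s}^\infty\langle\nu\rangle\right)ds+E_2*\nu .
\]
Then $\db G=a$ and $\nabla_0^2v=-\nu$. By (\ref{eq:finite}) and Lemma \ref{lem:mu}, both functions are $o(t)$ and have uniformly bounded oscillation on unit discs. By (\ref{eq:u}), $u+\re G-v$ is harmonic. Hence
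\[
u+\re G-v=\beta t+\re H(\zeta)
\]
with $\beta$ real and $H$ holomorphic on a punctured disc.

We claim that $e^H$ is meromorphic at $0$. At a cone point $u=-\alpha t+O(1)$, so $\re H=O(t)$ and the claim follows. At an end, $e^u|dz|\leq C|\zeta^{-N}e^H||d\zeta|$ for some integer $N$. By completeness the integral of the right-hand side diverges along every path tending to $0$. The lemma of MacLane and Voss \cite[Lemma 9.6]{O} says that a nowhere vanishing holomorphic function with this property has at most a pole. This proves the claim.

It follows that $H'$ has at most a simple pole. Its residue is zero, so $H$ is regular at $0$ and $u=\beta t+o(t)$. At a cone point $\beta=-\alpha$. At an end $\beta\geq0$ by completeness. If $\beta>0$ the area is infinite, and (\ref{eq:finite}) gives $\Lambda=0$. This proves (i).

At an end $a$ and $\Phi e^u$ are bounded, so $|W|,|Z|\leq e^{o(t)}$. At a cone point $|\omega|=2e^u|\xi|$ and $\Phi$ are bounded, so $|W|,|Z|\leq e^{\alpha t+o(t)}$. In both cases $W$ and $Z$ are $o(1/|\zeta|)$, which proves (ii).

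For (iii), work on discs of fixed size about a point $p$. The equations
\begin{equation}\label{eq:GU}
\db G=a,\qquad\nabla_0^2U=-\nu,\qquad U:=u+\re G,
\end{equation}
have bounded right-hand sides, and $G$ and $U$ have bounded oscillation. So $G-G(p)$ and $u-u(p)$ are bounded in $C^{0,1/2}$, uniformly in $p$. By (ii), unless $W$ vanishes identically, all derivatives of positive order of $\log W$ are bounded for large $t$. The same holds for $Z$. Consequently a $C^{j,1/2}$ bound on $G-G(p)$ and $u-u(p)$ bounds the $C^{j,1/2}$ norms of
\[
a=e^{2u-G}W,\qquad\Phi e^u=e^{u-2G}Z,\qquad|\Lambda|^{1/2}e^u
\]
by $C\sqrt{\mu(p)}$. The Schauder estimates for (\ref{eq:GU}) then gain one derivative, and (iii) follows by induction.
\end{proof}

\subsection{Dependence on the angle}

\begin{lem}\label{lem:decay}
Let $f$ be a bounded, tame, $\mathbb C^N$-valued function with $\langle f\rangle=0$. Suppose that
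\[
\|\db f\|\leq o(1)\|f\|+O(e^{-\delta t})\qquad\text{for every }\delta<1 .
\]
Then $f\in e^{-t}\T$.
\end{lem}

\begin{proof}
Write $f=\sum_{n\neq0}f_n(t)e^{in\varphi}$, so that $2\db f=\sum(f_n'-nf_n)e^{in\varphi}$. Let $f_\pm$ be the parts with $\pm n>0$, and let $I=\|f_-\|^2-\|f_+\|^2$. For $0<\delta<1$ and large $t$,
\[
I'\leq-2\|f\|^2+4\|f\|\,\|\db f\|\leq-2\delta\|f\|^2+Ce^{-2\delta t}.
\]
Since $I$ is bounded, $M(t)=\int_t^\infty\|f\|^2$ is finite, and so $I\to0$ along a sequence. Integrating from $t$ to infinity gives
\[
2\delta M\leq I+Ce^{-2\delta t}\leq-M'+Ce^{-2\delta t}.
\]
Thus $M=O(te^{-2\delta t})$. On each cylinder $[t,t+1]\times S_1$ we have $\|f\|_{C^j}\leq C\|f\|_{L^2}^{1-\theta}\|f\|_{H^l}^{\theta}$, where $\theta\to0$ as $l\to\infty$. Since $f$ is tame and $\delta<1$ is arbitrary, the claim follows.
\end{proof}

We will also use that a function of zero mean belongs to $e^{-t}\T$ whenever its $\varphi$ derivative does.

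\begin{lem}\label{lem:angle}
If $\beta\leq0$, then $\dot u$, $\dot a$ and $\dot\Phi$ belong to $e^{-t}\T$.
\end{lem}

\begin{proof}
Now $e^{2u}$ is tame, and $\dot W,\dot Z\in e^{-t}\T$ by Lemma \ref{lem:growth}(ii). Hence
\begin{equation}\label{eq:dots}
\dot a-a(2\dot u-\dot G)\in e^{-t}\T,\qquad\dot\Phi+2\Phi\dot G\in e^{-t}\T .
\end{equation}
Together with Lemma \ref{lem:mu} this gives, for every $\delta<1$,
\[
|\dot a|+|\dot\nu|\leq o(1)\big(|\dot G|+|\dot U|\big)+O(e^{-\delta t}).
\]
Take $f=(\dot G,\partial\dot U)$. It is bounded, tame and of zero mean, and $\db f=(\dot a,-\dot\nu/4)$ by (\ref{eq:GU}). Since $U$ is real, $\|\dot U\|\leq\|\ddot U\|\leq2\|\partial\dot U\|$. Lemma \ref{lem:decay} therefore applies and yields $\dot G,\dot U\in e^{-t}\T$. The rest follows from (\ref{eq:dots}).
\end{proof}

\section{Axial symmetry}\label{sec:axial}

If $\omega\equiv0$, then $\Phi$ is holomorphic, and it extends to $\bar\Delta$ by Lemma \ref{lem:growth}. So $\Phi$ and $K=\Lambda+|\Phi|^2$ are constant. From now on we assume $\omega\not\equiv0$.

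\subsection{The auxiliary function}

Following \cite{DL}, we look for a Killing vector of the form
\begin{equation}\label{eq:Y}
Y=d\Gamma-2\Gamma\omega .
\end{equation}

\begin{lem}\label{lem:Gamma}
There is a smooth $\Gamma>0$ on $\Delta_0$ such that $\dv Y=0$ and $Y$ has zero flux around every puncture. At each puncture $\Gamma^{\pm1}$ are tame. If $\beta\leq0$ there, then $\dot\Gamma$ and $Y_t$ belong to $e^{-t}\T$.
\end{lem}

\begin{proof}
The equation $d\star Y=0$ is conformally invariant. Let $\omega_j$ be smooth one-forms on $\bar\Delta$ that equal $\omega$ outside discs shrinking to the punctures. On a closed manifold the equation has a positive solution for every smooth one-form \cite[Lemma 2.2]{DL}. Let $\Gamma_j$ be the solution for $\omega_j$, normalized to $1$ at a fixed point of $\Delta_0$. Its fluxes around the punctures vanish by Stokes' theorem. By the Harnack and Schauder estimates a subsequence converges smoothly on compact subsets of $\Delta_0$ to a positive solution $\Gamma$ with vanishing fluxes.

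Near a puncture $\nabla_0^2\Gamma=2\dv_0(\Gamma\omega)$, and $\omega$ tends to zero with all its derivatives. The same estimates bound all derivatives of positive order of $\gamma=\log\Gamma$. They also show that for $t_j\to\infty$ the functions $\Gamma(t+t_j,\varphi)/\Gamma(t_j,0)$ subconverge to a positive harmonic function on the whole cylinder, which must be constant. Hence $d\gamma\to0$, and $\Gamma^{\pm1}$ are tame.

Differentiating the equation for $\gamma$ gives, with flat scalar products,
\[
\nabla_0^2\dot\gamma+2(d\gamma-\omega)\cdot d\dot\gamma=2\dv_0\dot\omega+2\dot\omega\cdot d\gamma .
\]
For $\beta\leq0$ the right-hand side lies in $e^{-t}\T$ by Lemma \ref{lem:angle}. Lemma \ref{lem:decay} with $f=\partial\dot\gamma$ gives $\dot\Gamma\in e^{-t}\T$. Then $\dot Y_t\in e^{-t}\T$. The flux condition is $\langle Y_t\rangle=0$, so $Y_t\in e^{-t}\T$.
\end{proof}

\subsection{The divergence identity and its boundary terms}

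We recall the identity of \cite{DL,CKL}, passing through its uncontracted form \cite{KaL}. Let $S_{AB}=\nabla_{(A}Y_{B)}$ and $\lambda=\Lambda+|\Phi|^2$. In terms of $Y$ and $\Gamma$, Equation (\ref{eq:NHG}) reads
\begin{equation}\label{eq:S}
S_{AB}=\nabla_A\nabla_B\Gamma+\frac{Y_AY_B-\nabla_A\Gamma\nabla_B\Gamma}{2\Gamma}-\Gamma(K-\lambda)q_{AB}.
\end{equation}
Take the divergence, using
\[
\nabla^A\nabla_A\nabla_B\Gamma=\nabla_B\nabla^2\Gamma+K\nabla_B\Gamma,\qquad Y^A\nabla_AY_B=2S_{AB}Y^A-\tfrac12\nabla_B|Y|^2 ,
\]
and eliminate $K$ by the vanishing trace of (\ref{eq:S}). The result is
\begin{equation}\label{eq:divS}
\nabla^AS_{AB}=\nabla_B\left(\frac12\nabla^2\Gamma-\frac{|Y|^2}{2\Gamma}\right)+\lambda\nabla_B\Gamma+\frac{S_{AB}Y^A}{\Gamma}-\frac{Y(\Gamma)}{2\Gamma^2}Y_B .
\end{equation}
Contraction with $Y^B$ leaves $Y^B\nabla^AS_{AB}=\frac12Y(\nabla^2\Gamma)+\lambda Y(\Gamma)$.

Put $\sigma=\Gamma|\Phi|$. Where $\Phi\neq0$, Equation (\ref{eq:Max}) gives $\nabla^2\log\sigma=\dv(Y/\Gamma)=-Y(\Gamma)/\Gamma^2$, that is,
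\[
-|\Phi|^2Y(\Gamma)=\tfrac12\nabla^2\sigma^2-2|d\sigma|^2 .
\]
Therefore, outside a discrete set,
\begin{equation}\label{eq:id}
|S|^2+2|d\sigma|^2=\dv J,\qquad J_A=S_{AB}Y^B-\left(\tfrac12\nabla^2\Gamma+\Lambda\Gamma\right)Y_A+\tfrac12\nabla_A\sigma^2 .
\end{equation}

The form $J$ is smooth on $\Delta_0$. Its flux through a circle around a puncture is $\int J_t\,d\varphi$, where
\begin{equation}\label{eq:Jt}
J_t=e^{-2u}\left[\left(S_{tt}-\tfrac12\nabla_0^2\Gamma\right)Y_t+S_{t\varphi}Y_\varphi\right]-\Lambda\Gamma Y_t+\tfrac12\partial_t\sigma^2 .
\end{equation}
The Christoffel symbols and the components of $Y$ and $S$ are tame. We show that $J_t\to0$.

\paragraph{Case $\beta>0$.} Here $\Lambda=0$ and $\sigma^2=e^{-2u}\Gamma^2|\Phi e^u|^2$. Thus $J_t\in e^{-2\beta t}\T$.

\paragraph{Case $-1<\beta\leq0$.} The set $\mathcal I=e^{-t}\T+e^{2u}\T$ is closed under differentiation and under multiplication by $\T$. The components of $\omega$ lie in $e^{2u}\T$, because $\xi$ is tame. By Lemma \ref{lem:Gamma}, $\mathcal I$ contains
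\[
Y_t,\qquad\dot\Gamma,\qquad Y_\varphi=\dot\Gamma-2\Gamma\omega_\varphi,\qquad\partial_t\Gamma=Y_t+2\Gamma\omega_t ,
\]
and hence also $S_{tt}$ and $\nabla_0^2\Gamma$. Equations (\ref{eq:S}) and (\ref{eq:Max}) give, respectively,
\begin{align*}
S_{t\varphi}&=\partial_t\dot\Gamma-\dot u\,\partial_t\Gamma-\dot\Gamma\,\partial_tu+\frac{Y_tY_\varphi-\dot\Gamma\,\partial_t\Gamma}{2\Gamma},\\
\tfrac12\partial_t\sigma^2&=\Gamma|\Phi|^2Y_t+\Gamma^2\im(\bar\Phi\dot\Phi).
\end{align*}
Both lie in $e^{-t}\T$ by Lemmas \ref{lem:angle} and \ref{lem:Gamma}. So the bracket in (\ref{eq:Jt}) lies in $e^{-t}\mathcal I$, and
\[
J_t\in e^{-t}\T+e^{-2(1+\beta)t}\T .
\]

In both cases the flux tends to zero. Integrating (\ref{eq:id}) over an exhaustion of $\Delta_0$, we conclude that
\begin{equation}\label{eq:Killing}
\nabla_{(A}Y_{B)}=0,\qquad\sigma=\text{const}.
\end{equation}

\subsection{The Killing vector is a rotation}

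If $Y\not\equiv0$, set $X=Y$. If $Y\equiv0$, then $\omega=d\log\sqrt\Gamma$, and (\ref{eq:NHG}) says that the Hessian of $\sqrt\Gamma$ is proportional to $q$. In that case set $X=\star d\sqrt\Gamma$, which is a Killing vector preserving $\Gamma$ and $\omega$ (see \cite{KaL}). Either way $X$ is a nonzero Killing vector, so $X^z$ is holomorphic.

Near a puncture $Y^z=e^{-2u}(Y_t+iY_\varphi)$. This is tame for $\beta\geq0$ and lies in $\T+e^{-(1+2\beta)t}\T$ for $\beta<0$. If $Y\equiv0$, then $|X^z|=2\sqrt\Gamma|\xi|$. In all cases $X^z=o(1/|\zeta|)$, so it is bounded. Thus $X^z\partial_z=-\zeta X^z\partial_\zeta$ extends to a holomorphic vector field on $\bar\Delta$ that vanishes at the punctures.

It follows that $\bar\Delta$ is a sphere, or a torus with no punctures. On a torus $\omega$ has no zeros, because their indices would be positive. In a flat coordinate, (\ref{eq:CR}) gives
\begin{equation}\label{eq:inv}
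\db(1/\xi)=e^{2u},
\end{equation}
and integration over the torus yields a contradiction, as in \cite{J}. So $\bar\Delta$ is a sphere, and in a suitable coordinate $w\in\mathbb C\cup\{\infty\}$ the holomorphic field is a multiple of $\partial_w$ or of $w\partial_w$. From now on $w=e^z$.

Suppose that it is a multiple of $\partial_w$. A Killing vector has only simple zeros at smooth points, so $w=\infty$ is a puncture, and it is the only one. The conformal factor of $q=e^{2u-2t}|dw|^2$ is constant along a family of parallel lines, which forces $\beta=1$. Then $W=e^{G-2u}a$ vanishes at least to second order at $\zeta=1/w=0$. Hence $\omega^\zeta=-2\zeta e^{-G}W$ has index at least $3$ there. All the other indices are positive, while the total must be $2$. This case is impossible.

Therefore the punctures lie in $\{0,\infty\}$, and $X=c_1\partial_t+c_2\partial_\varphi$ with real constants $c_1,c_2$. We show that $c_1=0$ and $\dot\Gamma=0$.

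If $Y\equiv0$, the flow of $X$ preserves $|\omega|^2\eta$. By (\ref{eq:finite}) this requires $c_1=0$. Then $X(\Gamma)=0$ gives $\dot\Gamma=0$.

If $Y\not\equiv0$, its flux $c_1\int e^{2u}d\varphi$ vanishes, so again $c_1=0$. By (\ref{eq:divS}) and (\ref{eq:Killing}), the function
\[
\mathcal A=\frac12\nabla^2\Gamma-\frac{|Y|^2}{2\Gamma}+\Lambda\Gamma-\frac{\sigma^2}{\Gamma}
\qquad\text{satisfies}\qquad
d\mathcal A=\frac{c_2^2e^{2u}\dot\Gamma}{2\Gamma^2}\,d\varphi .
\]
The coefficient of $d\varphi$ is therefore independent of $t$. It tends to zero as $t\to\infty$. This is clear if $w=\infty$ is a smooth point. If it is a puncture, then $Y_\varphi=c_2e^{2u}$ is tame, so $\beta\leq0$ and Lemma \ref{lem:Gamma} applies. Hence $\dot\Gamma=0$.

In both cases $\partial_\varphi$ preserves $q$, $\Gamma$, $Y$ and therefore $\omega$. Moreover $Y_t=0$.

\section{Integrating the constraints}\label{sec:int}

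The function $\xi$ now depends on $t$ only. Its zeros are isolated, so it has none on the cylinder $t\in\mathbb R$. By (\ref{eq:inv}),
\[
\frac1{2\xi}=x+ik,\qquad dx=e^{2u}dt,
\]
with a real constant $k$. The coordinate $x$ ranges over an interval $]x_-,x_+[$, and the area is $2\pi(x_+-x_-)$. Since $Y_t=0$, we may normalize
\[
\Gamma=x^2+k^2 .
\]
In (\ref{eq:WZ}) we can take $e^G=x+ik$. The holomorphic function $Z$ then has constant modulus $\sigma$, so it equals a constant $\Phi_0$. With $P=e^u$ we obtain
\begin{equation}\label{eq:sol}
q=\frac{dx^2}{P^2}+P^2d\varphi^2,\qquad
\omega=\frac{x\,dx-kP^2d\varphi}{x^2+k^2},\qquad
\Phi=\frac{\Phi_0}{(x+ik)^2},
\end{equation}
where $\varphi$ has period $2\pi$.

These data solve (\ref{eq:CR}) for any $P$. We have $K=-\frac12(P^2)''$, $\dv\omega=(xP^2/\Gamma)'$ and $|\omega|^2=P^2/\Gamma$. In terms of $Q=\Gamma P^2$, the remaining Equation (\ref{eq:trace}) reads
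\begin{equation}\label{eq:ODE}
\Gamma Q''-2xQ'+2Q=-2\Lambda\Gamma^2-2|\Phi_0|^2 .
\end{equation}
Its general solution, known from \cite{KL1,KL2}, is
\begin{equation}\label{eq:Q}
P^2=\frac Q{x^2+k^2},\qquad Q=-\frac\Lambda3\left(x^4+6k^2x^2-3k^4\right)+A(x^2-k^2)+Bx-|\Phi_0|^2 .
\end{equation}
The derivative of (\ref{eq:ODE}) amounts to $Q'''=-8\Lambda x$. A polynomial with this third derivative solves (\ref{eq:ODE}) as soon as it does so at one point.

Each of $x_\pm$ is either a \emph{pole}, that is, a point of $\Delta$, or an end. Consider a pole of angle $2\pi\alpha$, with $\alpha=1$ at a smooth point. There $x_\pm$ is finite, and both $P^2$ and $|x-x_\pm|$ are comparable to $e^{-2\alpha|t|}$. Boundedness of $|\omega|^2=P^2/\Gamma$ excludes $\Gamma(x_\pm)=0$. As $(P^2)'=2\partial_tu$, we get
\begin{equation}\label{eq:pole}
Q(x_\pm)=0,\qquad Q'(x_\pm)=\mp2\alpha\Gamma(x_\pm)\neq0 .
\end{equation}
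For $\alpha=1$ these are the regularity conditions of \cite{BL}. They are also sufficient for smoothness, because they make $x$ an analytic function of $|w|^{\mp2}$ with nonzero derivative at the pole.

In the rest of this section the surface is noncompact and has no cone points. After the change $z\to-z$ if necessary, $x_+$ is an end, so $\int^{x_+}dx/P=\infty$.

Suppose that an end lies at a finite value $x=c$. Then the rational function $P^2$ has a multiple zero at $c$. If $\Gamma(c)=0$, then $k=c=0$ and $Q=-\Lambda x^4/3$. In that case $\Lambda<0$ and the interval is a half-line, which is not admissible. Hence $\Gamma(c)>0$, and (\ref{eq:ODE}) gives
\begin{equation}\label{eq:cusp}
Q(c)=Q'(c)=0,\qquad0\leq\Gamma(c)Q''(c)=-2\Lambda\Gamma(c)^2-2|\Phi_0|^2 .
\end{equation}

\subsection{Case $\Lambda\geq0$}

For $\Lambda>0$ the area is finite by (\ref{eq:finite}), while (\ref{eq:cusp}) is impossible. There are no noncompact solutions.

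For $\Lambda=0$ the polynomial $Q$ is at most quadratic, and (\ref{eq:cusp}) would make it vanish. So ends lie at infinite $x$. There cannot be two of them, because $Q(k)+Q(-k)=-2|\Phi_0|^2\leq0$. Thus $x_-=:x_0$ is a pole and $\Delta$ is a plane. Equations (\ref{eq:pole}) and (\ref{eq:ODE}) at $x_0$ give
\begin{equation}\label{eq:plane}
\begin{gathered}
Q=(x-x_0)\left[2(x_0^2+k^2)+A(x-x_0)\right],\qquad x\geq x_0,\\
x_0^2+k^2>0,\qquad A=2x_0-\frac{|\Phi_0|^2}{x_0^2+k^2}\geq0 ,
\end{gathered}
\end{equation}
where $A\geq0$ expresses the positivity of $Q$. Conversely, these conditions imply $x_0\geq0$, so that $\Gamma>0$ for $x\geq x_0$. The function $P$ is bounded, so the metric is complete.

\subsection{Case $\Lambda<0$}

Put $\Lambda=-3/\ell^2$. Both $x_-=:x_0$ and $x_+=:c$ are finite roots of $Q$, and $c$ is a multiple one. Since $Q$ has no cubic term,
\begin{equation}\label{eq:AdS}
Q=\ell^{-2}(x-c)^2(x-x_0)(x+2c+x_0),\qquad
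\ell^2|\Phi_0|^2=(c^2+k^2)\left(3k^2+2cx_0+x_0^2\right).
\end{equation}
The second equation is (\ref{eq:cusp}). If $x_0$ is a pole, then $\Delta$ is a plane and (\ref{eq:pole}) becomes
\begin{equation}\label{eq:bottle}
(c-x_0)^2(c+x_0)=\ell^2(x_0^2+k^2),\qquad-c<x_0<c .
\end{equation}
If $x_0$ is an end, then it is a multiple root, $\Delta$ is a cylinder, and
\begin{equation}\label{eq:cyl}
x_0=-c<0 .
\end{equation}

Conversely, take parameters that satisfy (\ref{eq:AdS}) and one of (\ref{eq:bottle}), (\ref{eq:cyl}). Then $Q$ solves (\ref{eq:ODE}) and is positive on $]x_0,c[$. Also $\Gamma>0$ on $[x_0,c]$. Indeed, if $k=0$, then (\ref{eq:AdS}) gives $x_0\geq0$, and (\ref{eq:bottle}) excludes $x_0=0$. We obtain a smooth, complete solution of finite area. Its ends are cusps, along which $K$ tends to a negative constant.

\subsection{The uniqueness of the complete extremal horizons}

We have proved the following theorem. Item (i) is the known compact classification \cite{DL,CKL,KaL,BL}, which we include to make the list complete.

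\begin{thm}\label{thm:main}
Let $(\Delta,q,\omega,\Phi)$ be a complete section. If $\Lambda<0$, suppose that its area is finite. Then one of the following holds:
\begin{itemize}
\item $\omega=0$, and $\Phi$ and $K=\Lambda+|\Phi|^2$ are constant;
\item $\Delta$ is a sphere, a plane or a cylinder, the data are axisymmetric and given by (\ref{eq:sol}) and (\ref{eq:Q}), and cone points can occur only at the poles.
\end{itemize}
The solutions with $\omega\not\equiv0$ and without cone points are exactly:
\begin{enumerate}[i)]
\item the rotating extremal Kerr--Newman--(anti-)de Sitter horizons on the sphere;
\item for $\Lambda=0$, the planes (\ref{eq:plane});
\item for $\Lambda<0$, the planes with one cusp, (\ref{eq:AdS}) and (\ref{eq:bottle});
\item for $\Lambda<0$, the cylinders with two cusps, (\ref{eq:AdS}) and (\ref{eq:cyl}).
\end{enumerate}
\end{thm}

Some bound on the cone angles is needed. Pull back the extremal Kerr data by a double cover branched at two points other than the poles. The result is a sphere with two cone points of angle $4\pi$. It is not axisymmetric, since a rotation would have to fix the four zeros of $\omega$ that lie over the poles.

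\section{Sections of infinite area}

We now show that the assumption on the area is needed, even in vacuum. By scaling we may take $\Lambda=-3$.

Throughout this section $\nabla$, norms and integrals refer to the hyperbolic metric $\hat q=e^{2\hat u}|dz|^2$ on the unit disc, where $e^{\hat u}=2/(1-|z|^2)$, and $\varphi=\arg z$. Put
\[
F=\frac{1+|z|^2}{1-|z|^2},\qquad D=(\nabla^A\log F)\nabla_A,\qquad s=|d\log F|^2=1-F^{-2}.
\]
The function $F$ is the hyperbolic cosine of the distance from the origin. It satisfies $\nabla_A\nabla_BF=F\hat q_{AB}$ and $\db F=\frac12ze^{2\hat u}$.

\subsection{Reduction to one equation}

As in \cite{DL}, we describe solutions by a K\"ahler potential. For a real function $h$ set
\begin{equation}\label{eq:ansatz}
q=(1+\nabla^2h)\,\hat q,\qquad a=\frac{\db F_h}{F_h},\qquad F_h=F+2z\,\partial h,\qquad\Phi=0 .
\end{equation}
Write $\tau=\nabla^2h$ and $\chi=2Dh+s|dh|^2$, so that $|F_h|^2=F^2(1+\chi)$. The data are regular when $\tau,\chi>-1$. We find $\xi=z/(2F_h)$, so (\ref{eq:CR}) holds for every $h$. Using $\nabla^2\log F=2-s$, Equation (\ref{eq:u}) becomes
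\begin{equation}\label{eq:N}
N(h):=\nabla^2\log\big[(1+\tau)(1+\chi)\big]+2s\left[\frac{(1+\tau)^2}{1+\chi}-1\right]-6\tau=0 .
\end{equation}
One solution is $h=0$. The linearization there is
\[
Lh=\nabla^2\mathcal Bh+4s(\nabla^2h-Dh)-6\nabla^2h,\qquad\mathcal B=\nabla^2+2D .
\]
Let $H^j$ be the Sobolev spaces of the hyperbolic plane, and let $\mathcal E^j=F^{-1/2}H^j\subset H^j$.

\begin{lem}\label{lem:iso}
The map $L:\mathcal E^6\to\mathcal E^2$ is an isomorphism.
\end{lem}

\begin{proof}
We have $\nabla^2(Fh)=F(\mathcal Bh+2h)$ and $(\nabla^2h-Dh)/F=\dv(dh/F)$. For compactly supported $h$, integration by parts therefore gives
\[
\int Fh\,Lh=\int\left(F(\mathcal Bh)^2+\frac4F|dh|^2\right),\qquad-\int Fh\,\mathcal Bh=\int F\left(|dh|^2+h^2\right).
\]
The second identity implies $\int F(\mathcal Bh)^2\geq\int Fh^2$. So $\tilde L=F^{1/2}LF^{-1/2}$ satisfies $\int g\tilde Lg\geq\int g^2$.

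The operator $\tilde L$ equals $(\nabla^2)^2$ plus terms of lower order whose coefficients are bounded with all covariant derivatives. Combining the last inequality with G\aa rding's inequality shows that $\tilde L$ is coercive on $H^2$. The Lax--Milgram theorem and uniform local elliptic estimates then show that $\tilde L:H^6\to H^2$ is an isomorphism.
\end{proof}

\subsection{Solutions without a Killing vector}

\begin{thm}\label{thm:counter}
For every $\Lambda<0$ the vacuum NHG equation has smooth, complete solutions on the disc such that $d\omega\not\equiv0$ and $q$ has no nonzero Killing vector.
\end{thm}

\begin{proof}
Let $h_0=\rho(|z|)\cos2\varphi$, where $\rho$ is smooth, equal to $0$ near $0$ and to $1$ near $1$. Outside a compact set
\[
Dh_0=0,\qquad|dh_0|=O(F^{-1}),\qquad\nabla^2h_0=O(F^{-2}),
\]
and the same bounds hold for the covariant derivatives of these quantities. Since $\int F^{-3}<\infty$, the functions $Dh_0$, $|dh_0|^2$ and $\nabla^2h_0$ lie in $\mathcal E^4$.

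For $h=\varepsilon h_0+g$ with $g\in\mathcal E^6$, the functions $\tau$ and $\chi$ are thus continuous polynomials in $(\varepsilon,g)$ with values in $\mathcal E^4$. That space is a Banach algebra of bounded functions. Hence $N(\varepsilon h_0+g)$ is a smooth map into $\mathcal E^2$ near $(0,0)$. By Lemma \ref{lem:iso} and the implicit function theorem, (\ref{eq:N}) has a locally unique smooth curve of solutions $h_\varepsilon=\varepsilon h_0+g(\varepsilon)$ with $g(0)=0$.

Each $h_\varepsilon$ is smooth by elliptic regularity, and it is invariant under $z\to-z$ by uniqueness. The metric $q_\varepsilon$ of (\ref{eq:ansatz}) is uniformly equivalent to $\hat q$, so it is complete. Its curvature is
\[
K_\varepsilon=-\frac{1+\frac12\nabla^2\log(1+\tau)}{1+\tau}.
\]
Thus $K_\varepsilon+1$ lies in $\mathcal E^2$ and tends to zero at infinity.

Next we show that $K_\varepsilon$ is not rotationally invariant. The derivatives of $h_\varepsilon$ and $K_\varepsilon$ at $\varepsilon=0$ are
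\[
h_1=h_0+g'(0),\qquad K_1=-\tfrac12(\nabla^2-2)\nabla^2h_1,
\]
and $Lh_1=0$. The operator $L$ commutes with rotations and is injective on $\mathcal E^6$, so $h_1$ and $K_1$ have zero mean on the circles $|z|=\text{const}$.

Suppose that $K_1\equiv0$. As $\nabla^2h_1\in H^4$, it follows that $\nabla^2h_1=0$. Then $Lh_1=0$ reads $(\nabla^2-2s)Dh_1=0$. Since $Dh_1\in H^4$ and $s\geq0$, we get $Dh_1=0$. So $h_1$ is constant along rays from the origin, and hence constant. This contradicts $h_1-\cos2\varphi\to0$ at infinity. Therefore $K_1\not\equiv0$, and $K_\varepsilon$ is not rotationally invariant for small $\varepsilon\neq0$.

A nonzero Killing vector of $q_\varepsilon$ would generate a one-parameter group of conformal automorphisms of the disc, that is, of isometries of $\hat q$. This group preserves the nonempty compact set on which $|K_\varepsilon+1|$ is maximal. It therefore fixes the centre of the unique smallest hyperbolic disc containing that set. By the symmetry $z\to-z$ this centre is the origin. The group then consists of the rotations, a contradiction.

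Finally, if $\omega$ were closed, it would equal $d\log f$ for a nonconstant $f>0$. By (\ref{eq:NHG}), $\star df$ would be a Killing one-form of $q_\varepsilon$.
\end{proof}

\section{Comparison with earlier results}

\subsection{Compact sections}

The local form (\ref{eq:sol}), (\ref{eq:Q}) is due to Kunduri and Lucietti \cite{KL1,KL2}, who assumed axial symmetry. The variables of \cite{BL} are recovered by replacing $x$, $k$ and $P^2$ with $R^2x$, $R^2\Omega$ and $R^2P^2$, where $4\pi R^2$ is the area. For a smooth compact section there are no punctures, and Section \ref{sec:axial} reduces essentially to the argument of \cite{DL,CKL}.

Axisymmetric spheres with conical singularities are classified in \cite{NUT}. By Theorem \ref{thm:main}, axial symmetry is automatic when the angles are less than $2\pi$ and $\omega$ is bounded and not identically zero. In particular there are then at most two cone points.

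\subsection{Noncompact sections}

For exact $\omega$, a Killing vector was known to exist without compactness \cite{KaL}. The rotating case and the exhaustive list in Theorem \ref{thm:main} are what we add. We do not claim that the listed geometries are themselves new.

The family (\ref{eq:plane}) contains the sections of three familiar spacetimes, shown in Table \ref{tb:flat}.

\begin{table}[ht]
\caption{Special members of the family (\ref{eq:plane}).}
\label{tb:flat}
\begin{center}
\begin{tabular}{c|c|c}
Parameters & $P^2$ & Spacetime\\ \hline
$k=0$, $\Phi_0=0$ & $2x_0(1-x_0/x)$ & four-dimensional version of Witten's bubble \cite{W}\\ \hline
$k=0$, $A=0$ & $2x_0^2(x-x_0)/x^2$ & Melvin universe \cite{M}\\ \hline
$x_0=0$, $\Phi_0=0$ & $2k^2x/(x^2+k^2)$ & swirling universe \cite{AMV}
\end{tabular}
\end{center}
\end{table}

For $\Lambda<0$ and $\Phi_0=0$, the cylinder (\ref{eq:cyl}) has $c^2=3k^2$ and
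\[
P^2=-\Lambda\,\frac{(c^2-x^2)^2}{c^2+3x^2}.
\]
With $c=R^2$, this is the leading term of the solution of \cite{BL} as $\Lambda R^2\to-\infty$. That is the ultraspinning limit, which produces the horizons with two cusps studied in \cite{GHKTV,Kl,HKMM}.

The vacuum planes (\ref{eq:bottle}) are labelled by $x_0<0$, with
\[
c^2=x_0^2-\tfrac23\ell^2x_0,\qquad k^2=-\tfrac13x_0(2c+x_0).
\]
They have the shape of the black bottles of \cite{CT}. Their area $2\pi(c-x_0)$ increases from $0$ to $\infty$ with $|x_0|$. Hence, for given $\Lambda<0$ and given finite area, there are exactly two smooth noncompact vacuum solutions with $\omega\not\equiv0$, up to orientation: one plane and one cylinder.

\section{Summary}

We have solved the NHG equation with a Maxwell field on complete surfaces, for $\Lambda\geq0$ without further conditions and for $\Lambda<0$ at finite area. Either $\omega=0$ and the curvature is constant, or the solution is axisymmetric and takes the form (\ref{eq:sol}), (\ref{eq:Q}). This remains true in the presence of cone points of angle less than $2\pi$. The smooth noncompact solutions with $\omega\not\equiv0$ are the planes (\ref{eq:plane}) for $\Lambda=0$ and the surfaces (\ref{eq:AdS}) with one or two cusps for $\Lambda<0$.

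For $\Lambda<0$ and infinite area we have constructed complete vacuum solutions with no Killing vector. We have not classified the solutions in that regime, nor those with cone angles larger than $2\pi$. Our analysis of the ends relies on the conformal structure of surfaces, so complete sections of higher dimension will need another method.

\end{document}
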